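# When is the most abstract strongly preserving domain a forward complete shell?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranzato and Tapparo proved that the most abstract domain strongly preserving a language is a forward complete shell, provided the language is closed under infinite conjunction. We replace this hypothesis by a necessary and sufficient condition, valid for arbitrary finitary operators on any class of structures closed under disjoint unions. We then determine all fragments of CTL for which the shell theorem holds, on arbitrary, finitely branching and finite structures. For operators given by modal formulas, we show that validity of the shell theorem is decidable on total Kripke structures and undecidable when dead ends are allowed. As a by-product, expressive completeness for the modal logic **K** is undecidable. This answers a question of Bezhanishvili, ten Cate, Ganguly and Meier.

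## 1. Background and results

### Setting

Fix a set Ω of operator symbols of finite arity. A *frame* is a set Σ with an arbitrary map f: ℘(Σ)ⁿ → ℘(Σ) for each n-ary f ∈ Ω. The *sum* of a family of frames is their disjoint union, with the operators acting componentwise. *Terms* are built from variables, ⊤ and Ω.

For P ⊆ ℘(Σ), let 𝓜(P) be the closure of P under arbitrary intersections, including ⋂∅ = Σ. Regard P as the interpretation of the atoms, and define three families.

- ⟨P⟩ is the least family containing P ∪ {Σ} and closed under Ω. Its members are the definable sets.
- AD(P) = 𝓜(⟨P⟩). This is the most abstract strongly preserving domain [1, Theorem 5.8].
- Sh(P) is the least family containing P and closed under Ω and arbitrary intersections. This is the forward complete shell of 𝓜(P).

A frame has the **shell property** if

$$\mathrm{AD}(P)=\mathrm{Sh}(P) \tag{1}$$

for every P, finite or infinite. A class of frames has the property if all its members do.

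### Previous results

The main theorem of Ranzato and Tapparo [1, Theorem 6.7 and Corollary 6.8] states that (1) holds if ⟨P⟩ is closed under arbitrary intersections. It underlies their generalized Paige–Tarjan algorithm [2].

The hypothesis cannot simply be dropped. Take the states ℕ ∪ {∞}, with edges n+1 → n, loops at 0 and ∞, and one atom {0}. Hennessy–Milner logic defines exactly the finite subsets of ℕ and their complements. So ℕ belongs to Sh(P) but not to AD(P).

The hypothesis is also very restrictive: *no* finitary language satisfies it throughout a sum-closed class containing a nonempty frame. Take copies of that frame indexed by ℕ ∪ {∞}. For i ∈ ℕ, let the atom pᵢ hold everywhere except on copy i. A term not mentioning pᵢ cannot distinguish copies i and ∞, so ⋂pᵢ is not definable.

Related equalities are known for particular logics, including some without conjunction [3, 4]. The later general theories of Kupke and Rot [5], Komorida et al. [6] and Beohar et al. [7] give sufficient conditions for a logically defined relation to equal a fixpoint. In [7], the condition is compatibility of the logic with a closure operator. To my knowledge, no characterization of the operators for which (1) holds was known.

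### New results

An operation f is *co-continuous* if $f(\bigcap_\lambda \vec X^\lambda)=\bigcap_\lambda f(\vec X^\lambda)$ for every nonempty downward directed family of tuples. Such an operation is monotone.

**Theorem A (exact criterion).** Let 𝒦 be a class of frames closed under sums. The following are equivalent.

- **(a)** 𝒦 has the shell property.
- **(b)** In every frame of 𝒦, AD(P) depends only on the initial domain 𝓜(P).
- **(c)** Every f ∈ Ω satisfies both of the following conditions.
  - **(c1)** f is co-continuous in every frame of 𝒦.
  - **(c2)** For every finite k ≥ 1, the expression $f(\bigwedge_{j\le k}x_{1j},\dots,\bigwedge_{j\le k}x_{nj})$ is equivalent over 𝒦 to a possibly infinite conjunction of terms in the variables $x_{ij}$.

In particular, for a language with binary conjunction, the shell property is equivalent to co-continuity of the operators.

By (b), when the criterion fails, no other refinement operator on abstract domains can produce AD(P) from 𝓜(P) either. The implication (c) ⇒ (a) is an elementary argument in the spirit of [3, 7], and it also holds for a single frame. The new content is the converse, which does not even assume that the operators are monotone.

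Next consider CTL on *total* Kripke frames, in which every state has a successor. A fragment is given by a set B of Boolean functions and a set

T ⊆ {AX, AG, AR, AF, AU, EX, EG, ER, EF, EU},

where U is until and R is release. Let C be the clone generated by B and the constant 1, that is, the set of functions obtained from these and the projections by composition. Put d(x,y,z) = x ∨ (y ∧ z).

**Theorem B (all fragments of CTL).** The fragment B ∪ T has the shell property:

1. on all total frames iff C is monotone and T ⊆ {AX, AG, AR};
2. on all finitely branching total frames iff C is monotone and either T ⊆ {AX, AG, AR}, or else ∧ ∈ C and T ⊆ {AX, AG, AR, EX, EG, ER};
3. on all finite total frames iff either ∧ ∈ C, or all of the following hold.
   - **(F1)** C is monotone or contains →.
   - **(F2)** T ⊆ {AX, AG, AR, AF, AU}.
   - **(F3)** If T contains AF or AU, then at least one of these holds: (i) AR ∈ T; (ii) AG ∈ T and d ∈ C; (iii) AX ∈ T and ∨ ∈ C; (iv) AX, AU ∈ T.

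Of these statements, the theorem of [1] gives only the case ∧ ∈ C of part 3. The other cases are delicate. On finite frames with B = ∅, the fragment {AX, AU} has the shell property, while {AX, AF} and {AU} do not.

Finally, any formula of basic modal logic (one modality ◇) or of the modal μ-calculus defines an operator of its free variables on each Kripke frame.

**Theorem C (decidability).** Consider the problem of deciding whether a given finite set Ω of such operators has the shell property.

1. For μ-calculus formulas with x ∧ y ∈ Ω, the problem is decidable, both over all Kripke frames and over all total frames.
2. For arbitrary basic modal formulas, it is decidable over all total frames.
3. For basic modal formulas, it is undecidable over every class of Kripke frames that contains all finite ones, dead ends allowed.

**Corollary D.** It is undecidable whether a finite set of modal formulas is expressively complete for **K**, that is, whether it generates every modal formula by composition, up to equivalence. Hence containment of finitely generated modal clones over **K** is undecidable.

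Containment was known to be undecidable for **S4** and **GL**; see [9, Section 4]. The case of **K** is Question 4.9 of [9].

## 2. Proof of Theorem A

Always AD(P) ⊆ Sh(P), with equality iff AD(P) is closed under Ω. The shell property therefore says:

> (∗) Whenever a family D contains Σ and is closed under Ω, the family 𝓜(D) is closed under Ω.

Note that G ∈ 𝓜(D) iff for each s ∉ G there is W ∈ D with G ⊆ W and s ∉ W. We say that such a W *separates* s from G.

**Lemma 1.** Let D contain Σ and be closed under an operation f. Then 𝓜(D) is closed under f in each of these cases:

1. f preserves nonempty intersections in each argument separately;
2. f is co-continuous and maps tuples of finite intersections of members of D into 𝓜(D).

*Proof.* Let Xᵢ = ⋂𝒳ᵢ, with ∅ ≠ 𝒳ᵢ ⊆ D.

In case 1, f(X₁,…,Xₙ) is the intersection of the sets f(Y₁,…,Yₙ) ∈ D with Yᵢ ∈ 𝒳ᵢ.

In case 2, consider the tuples (⋂𝒴₁,…,⋂𝒴ₙ) with each 𝒴ᵢ ⊆ 𝒳ᵢ finite and nonempty. They form a downward directed family with intersection (X₁,…,Xₙ). So f(X₁,…,Xₙ) is the intersection of their images, all of which lie in 𝓜(D). ∎

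**(c) ⇒ (a).** This is Lemma 1(2).

**(a) ⇒ (b).** This follows from Sh(P) = Sh(𝓜(P)).

**(b) ⇒ (a).** The families ⟨P⟩ and AD(P) have the same image under 𝓜. Hence AD(AD(P)) = AD(⟨P⟩) = AD(P), so AD(P) is closed under Ω.

**(a) ⇒ (c).** Fix an n-ary operator f and a nonempty index set Λ. Introduce variables $x_{i\lambda}$ for i ≤ n and λ ∈ Λ, and put

$$g=f\Big(\bigwedge_{\lambda\in\Lambda} x_{1\lambda},\dots,\bigwedge_{\lambda\in\Lambda} x_{n\lambda}\Big).$$

Write e[v] for the value of an expression e under a valuation v. Let Θ be the set of terms t in these variables such that g[v] ⊆ t[v] for every valuation v in every frame of 𝒦. We claim that, for all such valuations,

$$g[v]=\bigcap_{t\in\Theta}t[v]. \tag{2}$$

Fix a frame F ∈ 𝒦 and a valuation v in F. For each term t ∉ Θ, choose a frame of 𝒦 with a valuation under which g is not contained in t. Let F* be the sum of F and all these frames, and let v* be the combined valuation.

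The set g[v*] lies in the shell of the atoms $v^*(x_{i\lambda})$. By (a), it is the intersection of those sets t[v*] that contain it. Each such t lies in Θ, since otherwise the containment would fail on the summand chosen for t. Restricting to F proves (2).

Taking Λ finite gives (c2). For (c1), we use the fact that each term contains only finitely many variables.

*Monotonicity.* Let $\vec Y\subseteq\vec X$ and $s\notin f(\vec X)$. Take Λ = ℕ and $v(x_{i\lambda})=X_i$. By (2), s ∉ t[v] for some t ∈ Θ. Choose an index λ not occurring in t, and obtain v′ by changing the values of $x_{1\lambda},\dots,x_{n\lambda}$ to Y₁,…,Yₙ. Then

$$f(\vec Y)=g[v']\subseteq t[v']=t[v],$$

so $s\notin f(\vec Y)$.

*Co-continuity.* Let $(\vec X^\lambda)_{\lambda\in\Lambda}$ be downward directed and let $s\notin f(\bigcap_\lambda\vec X^\lambda)$. Put $v(x_{i\lambda})=X_i^\lambda$. By (2), s ∉ t[v] for some t ∈ Θ.

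Let J be the finite set of indices occurring in t. Choose μ with $\vec X^\mu\subseteq\vec X^\lambda$ for all λ ∈ J. Obtain v′ by giving the value Σ to every variable whose index lies outside J ∪ {μ}. Then

$$f(\vec X^\mu)=g[v']\subseteq t[v']=t[v],$$

so $s\notin f(\vec X^\mu)$. Together with monotonicity, this proves (c1). ∎

## 3. Proof of Theorem B

For Q ∈ {A, E}, the semantics is

Q[X U Y] = μZ. Y ∪ (X ∩ QX Z),  Q[X R Y] = νZ. Y ∩ (X ∪ QX Z),

with QF Y = Q[Σ U Y] and QG Y = Q[∅ R Y]. We use three standard facts.

- s ∉ A[X R Y] iff there is a path s = s₀,…,sₖ with s₀,…,sₖ₋₁ ∉ X and sₖ ∉ Y.
- s ∉ A[X U Y] iff there is a path from s that avoids Y and either is infinite or ends outside X. We call this a *witness path*.
- At a state whose only successor is itself, each temporal operator agrees with its last argument.

A family containing Σ is closed under B iff it is closed under C. By Post's classification [10] (tabulated in [9, Section 2]), a clone C containing 1 but not ∧ is of one of three kinds.

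- **(P1)** C consists of affine functions and contains ¬ or ↔. These are the clones N, L₁, L.
- **(P2)** C consists of constants and disjunctions of variables. These are I₁, I, V₁, V.
- **(P3)** C contains d, is monotone or contains →, and preserves the binary relation {01, 10, 11}. These are S₀₁, S₀₁ⁿ, S₀, S₀ⁿ for n ≥ 2.

In case (P3), C contains ∨, and every member of C maps (1,…,1) to 1.

### 3.1 Sufficiency

Let D contain Σ and be closed under the fragment. We verify (∗) one operator at a time.

**Monotone Boolean functions, AX and AG.** Lemma 1(1) applies in every frame. For a monotone Boolean function, this is because fixing all arguments but one leaves a constant or the identity.

**AR, in any frame.** Let X, Y ∈ 𝓜(D), G = A[X R Y] and s ∉ G. Take a path s₀,…,sₖ as in the first fact. For j < k, choose Xⱼ ∈ D separating sⱼ from X. Choose Wₖ ∈ D separating sₖ from Y, and put Wⱼ = A[Xⱼ R Wⱼ₊₁] ∈ D.

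Backward induction gives sⱼ ∉ Wⱼ. It also gives G ⊆ Wⱼ, because G ⊆ Y and A[X R G] = G. So W₀ separates s from G. This completes sufficiency in part 1.

**EX, EG and ER, in a finitely branching frame with ∧ ∈ C.** Finite branching makes EX co-continuous. Hence E[X R Y] is the intersection of the finite iterates of Z ↦ Y ∩ (X ∪ EX Z), starting from Σ. Each iterate is co-continuous in (X, Y), and so is their intersection. Lemma 1(2) applies. This completes sufficiency in part 2.

Now let Σ be finite. If ∧ ∈ C, then 𝓜(D) = D. So assume that ∧ ∉ C and that (F1)–(F3) hold.

**Boolean functions, when → ∈ C.** The family 𝓜(D) is closed under →, since

$$(X_1\cap\dots\cap X_k)\to\bigcap_jY_j=\bigcap_j\big(X_1\to(\cdots(X_k\to Y_j)\cdots)\big).$$

We are in case (P3), so each member of C is a conjunction of clauses that each contain a positive literal. Such a clause is expressible with → alone, as x ∨ y = (x → y) → y. Hence 𝓜(D) is closed under C.

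**AF and AU.** By the description of witness paths, AU preserves nonempty intersections in its first argument. It therefore suffices to treat O(Y) = A[X U Y] for a fixed X ∈ D, where X = Σ in the case of AF. The operation O is monotone and maps D into D.

Let Y = ⋂𝒴, with 𝒴 ⊆ D finite and nonempty. Let s ∉ O(Y), with witness path π = s₀s₁…. If π is finite, let r be its last state. Otherwise let r be a state occurring infinitely often on π. Every state of π reaches r along π. Choose Y* ∈ 𝒴 with r ∉ Y*.

In cases (i) and (ii) of (F3), we find W ∈ D that contains Y and is disjoint from π. Then O(W) separates s from O(Y).

*Case (i).* For Y′ ∈ 𝒴, the map W ↦ A[Y′ R W] sends W to a subset of W. It preserves membership in D and the inclusion Y ⊆ W. Start from Y* and apply these maps until a common fixed point W is reached. Then W ∈ D and Y ⊆ W ⊆ Y*.

Suppose u ∉ Y has a successor outside W. Choosing Y′ ∈ 𝒴 with u ∉ Y′ gives u ∉ A[Y′ R W] = W. Since r ∉ W, it follows that W is disjoint from π.

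*Case (ii).* Take W = (AG Y*) ∪ Y, which is disjoint from π. It belongs to D by induction on |𝒴|, using z ∨ y = d(z,y,y) and z ∨ (y ∧ y′) = d(z, y, z ∨ y′).

*Case (iii).* The family 𝓜(D) is closed under ∩, and by Lemma 1(1) under ∪ and AX. The set O(Y) is a finite iterate of Z ↦ Y ∪ (X ∩ AX Z), starting from Y. So O(Y) ∈ 𝓜(D).

*Case (iv).* Choose Yⱼ ∈ 𝒴 with sⱼ ∉ Yⱼ. If π is finite and ends at sₖ, put Wₖ = O(Yₖ). If π is infinite, put k = |Σ| and Wₖ = Yₖ. For j < k put

Wⱼ = A[(AX Wⱼ₊₁) U Yⱼ] ∈ D.

Backward induction gives sⱼ ∉ Wⱼ. It remains to show O(Y) ⊆ W₀.

A state outside Wⱼ starts a Y-avoiding path that is infinite or is followed by a state outside Wⱼ₊₁. Let u ∉ W₀ and concatenate these paths. If one of them is infinite, then u ∉ O(Y). Otherwise we obtain a Y-avoiding path from u with at least k states, followed by a state u′ ∉ Wₖ.

If π is finite, append a witness path for u′ ∉ O(Yₖ). If π is infinite, we have a Y-avoiding path with more than |Σ| states, and it contains a cycle. In both cases u ∉ O(Y). Thus W₀ separates s from O(Y).

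### 3.2 Necessity on finite frames

Assume ∧ ∉ C. In each case we exhibit a family D violating (∗).

**Failure of (F1).** Here C is of kind (P1). Take four isolated loops, and let D consist of the sets of even size. It is closed under C and under all temporal operators. The family 𝓜(D) contains ∅ and a singleton X, but no three-element set. In particular it does not contain ¬X = (X ↔ ∅).

From now on C is of kind (P2) or (P3).

**Failure of (F2).** Take loops at a, b, c, together with edges s → a, b and s′ → a, b, c. Let D consist of the sets X such that

s ∈ X ⇔ s′ ∈ X, and c ∈ X ⇔ (a ∈ X or b ∈ X).

In case (P3), require also c ∈ X. Then D is closed under C.

It is also closed under every temporal operator. On a, b, c the result agrees with the last argument Y. At s or s′, the result is determined by the arguments at that state and by whether some, or all, successors lie in Y. These data agree for s and s′.

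So no member of 𝓜(D) distinguishes s from s′. However, 𝓜(D) contains {a,b,c}, the set H = {s,s′,a,c} ∩ {s,s′,b,c}, and hence {c}. Moreover

EX{c} = EF{c} = E[Σ U {c}] = EG H = E[{a,b,c} R H] = {s′, c}.

Thus (∗) fails whenever T contains an existential operator.

**Failure of (F3), with (F2) holding.** Take two cycles a → b → a and a′ → b′ → c → a′. Put p = {a,a′,c} and q = {b,b′,c}. Since (i)–(iv) all fail, one of the following applies.

- C is of kind (P3) and T ⊆ {AF, AU}. Take D = {p, q, Σ}.
- C is of kind (P2) and T ⊆ {AF, AU, AG}. Take D = {∅, p, q, Σ}.
- C contains only constants and projections, and T ⊆ {AF, AG, AX}. Let D consist of ∅, Σ and all sets meeting each cycle in a nonempty proper subset.

Each D is closed under the corresponding fragment. Closure under C follows from (P3) in the first case and from p ∪ q = Σ in the second, and is trivial in the third. For X, Y ∈ {∅, p, q, Σ}, the set A[X U Y] equals Y if Y = ∅ or X ⊆ Y, and equals Σ otherwise. On members of D other than ∅ and Σ, the operator AF gives Σ and AG gives ∅. Finally, AX rotates each cycle.

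In all three cases, Σ is the only member of D containing {a′,b′,c}. Hence

AF(p ∩ q) = A[Σ U (p ∩ q)] = {a′,b′,c} ∉ 𝓜(D).

This proves part 3.

### 3.3 Necessity in parts 1 and 2

Both classes are closed under sums. By Theorem A, the shell property forces all operators to be co-continuous, so C is monotone.

On the ray 0 → 1 → ⋯, the sets Yₖ = {n : n ≥ k} have empty intersection, while EF Yₖ = AF Yₖ = Σ. This excludes EF, AF, EU and AU in both parts. If ∧ ∉ C, the finite counterexample for (F2) also excludes EX, EG and ER. This proves part 2.

For part 1, take a root s with looping successors 0, 1, 2, …, and put Yₖ = {s} ∪ {n : n ≥ k}. Then s lies in every EX Yₖ and every EG Yₖ, but not in EX{s} or EG{s}. This excludes EX, EG and ER. ∎

## 4. The decidable cases of Theorem C

From now on we work with complements. Let Φ consist of the duals ¬φ(¬x₁,…,¬xₙ) of the formulas φ ∈ Ω. Condition (∗) becomes:

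> (∗∗) Whenever a family D contains ∅ and is closed under Φ, the family $D^\cup$ of all unions of its members is closed under Φ.

By Theorem A, over a sum-closed class this holds iff every φ ∈ Φ is *continuous* (preserves directed unions) and every formula

$$g_{\varphi,k}=\varphi\Big(\bigvee_{j\le k}x_{1j},\dots,\bigvee_{j\le k}x_{nj}\Big)$$

is equivalent to a disjunction of Φ-terms. Here Φ-terms are built from the variables $x_{ij}$, ⊥ and Φ.

**Proof of part 1.** Fontaine and Venema [8, Section 8] proved that it is decidable whether a μ-calculus formula is continuous in a given variable over all Kripke models. Continuity in each of finitely many variables is equivalent to joint continuity. Since ∧ ∈ Ω, condition (c2) is automatic. This settles the class of all frames.

For total frames, first replace every ◇ψ by ◇ψ ∨ (□⊥ ∧ ψ). On any frame, the new formula computes the old one on the frame obtained by adding loops at dead ends. So the new formula is continuous on all frames iff the old one is continuous on all total frames. ∎

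**Proof of part 2.** All models in this proof are total. We use the standard facts on bisimulation, simulation, filtration and decidability of basic modal logic from [11]. First test continuity as above, and answer "no" if it fails. Assume now that it holds.

Call a formula *positive* if it is built from variables, ⊤, ⊥, ∧, ∨ and ◇. A *pattern* is a positive formula without ∨ or ⊥. Every positive formula is effectively equivalent to a finite disjunction of patterns.

View a pattern τ as a finite tree labelled by sets of variables. Let $M_\tau$ be this tree together with an unlabelled looping sink and an edge from every node to the sink. Its root satisfies τ and is simulated by every state that satisfies τ. Hence, for positive t,

$$\tau\models t\quad\text{iff}\quad t\text{ holds at the root of }M_\tau. \tag{3}$$

*Step 1: every φ ∈ Φ is equivalent to a positive formula.* Let φ have modal depth δ and hold at a state s. Unravel the model from s into a tree in which each child is repeated infinitely often. Erase all labels at depth greater than δ. By continuity, we can erase all but finitely many of the remaining labels and keep φ true at the root.

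Let τ be the finite subtree spanned by the root and the labelled nodes. Then s ⊨ τ. Every node of τ has a child outside τ, so the tree obtained is bisimilar to $M_\tau$. Thus φ holds at the root of $M_\tau$.

Now suppose s′ ⊨ τ. Then τ embeds injectively in the corresponding unravelling from s′. Erasing all labels that do not come from τ again gives a tree bisimilar to $M_\tau$. By monotonicity, s′ ⊨ φ.

So φ is equivalent to a disjunction of patterns of depth at most δ, and there are finitely many of these up to equivalence. An equivalent positive formula can be found by search. We may therefore assume that all Φ-terms are positive.

*Step 2: one value of k suffices.* Let k ≥ 1 bound the number of variable occurrences in φ. A witness for the truth of a positive formula uses at most one state for each variable occurrence. So every $g_{\varphi,k'}$ is equivalent to a disjunction of formulas obtained from $g=g_{\varphi,k}$ by substituting variables for variables. It remains to decide whether g is equivalent to a disjunction of Φ-terms.

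*Step 3: one finite model suffices.* Let S consist of the subformulas of g and the variables $x_{ij}$. The *type* of a state is the set of members of S true at it. Let U be the finite, computable model whose states are all realizable types, labelled by the variables they contain. It has an edge α → β iff, for each ◇ψ ∈ S, ψ ∈ β implies ◇ψ ∈ α.

This is a filtration. It is total, and each type satisfies exactly its own members of S. The map sending a state of any model to its type preserves edges and labels, and hence positive formulas. Therefore a positive formula in the $x_{ij}$ that implies g in U implies g everywhere.

Write g as a disjunction of patterns τ₁,…,τₘ. In the finite sum $U+M_{\tau_1}+\dots+M_{\tau_m}$, compute all values of Φ-terms by saturation. Test whether the value of g is a union of such values.

This condition is clearly necessary. If it holds, then for each i there is a term tᵢ that holds at the root of $M_{\tau_i}$ and implies g in U. By (3) and the property of U, we have τᵢ ⊨ tᵢ ⊨ g. So g is equivalent to t₁ ∨ ⋯ ∨ tₘ. ∎

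## 5. Undecidability: Theorem C(3) and Corollary D

We use the classical idea of checking a computation history with two one-way heads (compare [12]). Here the positions of the two heads are stored in a single set of states.

### 5.1 Histories

Let M be a deterministic Turing machine started on a blank, right-infinite tape. A left move from the first cell leaves the head in place. The machine has an accepting and a rejecting halting state, and it repeats a halted configuration forever. The set of accepting machines and the set of rejecting machines are recursively inseparable.

Let Γ consist of the tape symbols, the pairs (state, tape symbol), and a separator #. Let $K_t$ describe the first t+2 cells at time t. The history of M is the infinite word

$$w=w_0w_1\cdots=\#K_0\#K_1\#\cdots.$$

Define ρ: Γ³ → Γ⁺ as follows. If b = #, then ρ(abc) is a blank followed by #. Otherwise ρ(abc) is the next content of a cell holding b whose neighbours hold a and c. On triples that cannot occur, its value is arbitrary.

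Put $z=\#K_0\#$ and $u_n=w_nw_{n+1}w_{n+2}$. The windows centred on $K_t\#$ produce $K_{t+1}\#$, so

$$w=z\,\rho(u_0)\,\rho(u_1)\cdots.$$

Let m(n) be the index of the last letter of $z\rho(u_0)\cdots\rho(u_{n-1})$. Then m(0) = 3 and m(n) ≥ n+3.

Call a letter *halting* or *accepting* if it contains such a state. If M halts, let N be the least index for which $w_N$ is halting.

### 5.2 The operators

Use the colours Γ ∪ {⋆, start}, numbered 0,…,κ−1. Define the variable-free formulas

$$\delta_i=\Diamond^i\top\wedge\Box^{i+1}\bot,\qquad \chi_i=\Diamond^\kappa\top\wedge\Diamond\delta_i\wedge\bigwedge_{j<\kappa,\ j\ne i}\neg\Diamond\delta_j.$$

Any coloured total graph can be turned into a frame as follows. Add a chain $e_{\kappa-1}\to\dots\to e_0$, and an edge from each vertex of colour i to eᵢ. Then δᵢ holds only at eᵢ, and χᵢ holds exactly at the original vertices of colour i.

For a word of colours, put

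$$\langle\gamma_1\cdots\gamma_k\rangle x=\Diamond\big(\chi_{\gamma_1}\wedge\Diamond(\chi_{\gamma_2}\wedge\cdots\Diamond(\chi_{\gamma_k}\wedge x)\cdots)\big).$$

For v ∈ Γ⁺, let $\hat v$ be v with ⋆ inserted after each letter. For u = abc, put $\sigma_u=\chi_a\wedge\langle\star b\star c\rangle\top$.

The set $\Phi_M$ consists of the following operators, where u = abc ranges over the triples whose first letter is not halting:

$$\begin{aligned}
\mathrm{step}_u(x)&=(\sigma_u\wedge\langle\star b\rangle x)\vee(\chi_\star\wedge\langle\widehat{\rho(u)}\rangle x),\\
\mathrm{err}_u&=\sigma_u\vee(\chi_\star\wedge\neg\langle\widehat{\rho(u)}\rangle\top),\\
\mathrm{acc}&=\chi_\star\vee\textstyle\bigvee_{a\text{ accepting}}\chi_a,\\
\mathrm{or}(x,y)&=\chi_{\rm start}\wedge(x\vee y),\\
h(e,x,y)&=e\wedge\chi_{\rm start}\wedge\big(\neg\langle\hat z\rangle\top\vee(\langle\#\rangle x\wedge\langle\hat z\rangle y)\big),\\
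f(x)&=h(\top,x,x).
\end{aligned}$$

This set is computable from M. The constants $\mathrm{err}_u$ and acc may be given a dummy argument.

**Lemma 2.** If M accepts, then $\chi_{\rm start}$ is equivalent on all Kripke frames to a variable-free $\Phi_M$-term.

*Proof.* For n ≤ N, put

$$t_n=\mathrm{step}_{u_0}(\cdots\mathrm{step}_{u_{n-1}}(\varepsilon_n)\cdots),$$

where $\varepsilon_n=\mathrm{err}_{u_n}$ for n < N and $\varepsilon_N=\mathrm{acc}$. Each f(tₙ) implies $\chi_{\rm start}$, so their disjunction can be formed with the operator "or". We show that every state r satisfying $\chi_{\rm start}$ satisfies some f(tₙ).

This is immediate if r does not satisfy $\langle\hat z\rangle\top$. Otherwise take the largest n ≤ N for which there is a path

$$r\to \ell_0\to o_0\to\ell_1\to o_1\to\dots\to\ell_{m(n)}\to o_{m(n)} \tag{4}$$

with $\ell_i\models\chi_{w_i}$ and $o_i\models\chi_\star$ for all i. For k ≤ n we have k+2 ≤ m(n), so $\ell_k\models\sigma_{u_k}$.

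Both $\ell_n$ and $o_{m(n)}$ satisfy $\varepsilon_n$. For n = N, this holds because $w_N$ is accepting. For n < N, it holds because maximality of n prevents $o_{m(n)}$ from satisfying $\langle\widehat{\rho(u_n)}\rangle\top$.

For k < n, if a set X contains $\ell_{k+1}$ and $o_{m(k+1)}$, then $\mathrm{step}_{u_k}(X)$ contains $\ell_k$ and $o_{m(k)}$. By backward induction, ℓ₀ and o₃ satisfy tₙ. Hence r ⊨ f(tₙ). ∎

**Lemma 3.** If M rejects, then (∗∗) fails for $\Phi_M$ on a finite frame.

*Proof.* Take a path of distinct states of the form (4), with n = N. Give r the colour start, each ℓᵢ the colour wᵢ, and each oᵢ the colour ⋆. Add an edge from every ℓᵢ and oᵢ back to r, and attach the chain that defines the colours. The back edges do not affect the modalities ⟨…⟩ used in $\Phi_M$, since none of these mentions the colour start.

Put

$$D=\{X:\ r\notin X,\ \text{and }\{\ell_n,o_{m(n)}\}\not\subseteq X\text{ for every }n\le N\}.$$

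This family contains ∅ and is closed under subsets. We check that it is closed under $\Phi_M$.

The values of $\mathrm{step}_u$, $\mathrm{err}_u$ and acc omit r, because of its colour. No ℓₙ with n ≤ N satisfies acc, so acc ∈ D.

Suppose that ℓₙ, with n ≤ N, lies in $\mathrm{err}_u$ or in $\mathrm{step}_u(X)$. Then $\ell_n\models\sigma_u$, so u = uₙ. The first letter of u is not halting, so n < N. There is therefore exactly one path from $o_{m(n)}$ that reads $\widehat{\rho(u)}$, and it ends at $o_{m(n+1)}$.

Thus $o_{m(n)}\notin\mathrm{err}_u$, which shows $\mathrm{err}_u\in D$. If both ℓₙ and $o_{m(n)}$ lie in $\mathrm{step}_u(X)$, then X contains $\ell_{n+1}$ and $o_{m(n+1)}$, so X ∉ D. Hence D is closed under $\mathrm{step}_u$.

The values of "or", h and f are subsets of {r}. On arguments from D they are empty. For "or" and h, this holds because the arguments omit r. For f, it holds because r ∈ f(X) iff {ℓ₀, o₃} ⊆ X.

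Finally, {ℓ₀} and {o₃} belong to D, and f({ℓ₀} ∪ {o₃}) = {r} does not belong to $D^\cup$. ∎

### 5.3 Proof of Theorem C(3)

Suppose M accepts. In any Kripke frame, let D contain ∅ and be closed under $\Phi_M$. Every operator other than f preserves nonempty unions in each argument. By the dual of Lemma 1(1), $D^\cup$ is closed under these operators.

By Lemma 2, $\chi_{\rm start}\in D$. Since $f(X)=h(\chi_{\rm start},X,X)$, the family $D^\cup$ is closed under f as well. So (∗∗) holds on every Kripke frame.

If M rejects, (∗∗) fails on a finite frame by Lemma 3. A decision procedure for the shell property over a class containing all finite frames, applied to the duals of $\Phi_M$, would therefore separate accepting from rejecting machines. ∎

### 5.4 Proof of Corollary D

Add to $\Phi_M$ the three operators

$$\theta(e)=(\chi_{\rm start}\to e)\wedge\Box(\chi_{\rm start}\to e),\qquad e\wedge\neg(x\wedge y),\qquad e\wedge\Diamond x.$$

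If M accepts, then $\theta(\chi_{\rm start})\equiv\top$ is expressible by Lemma 2. Substituting it for e gives ¬(x ∧ y) and ◇x, and hence every modal formula.

If M rejects, take the frame and the family D from Lemma 3. The last two operators preserve D, because D is closed under subsets. For X ∈ D, the set θ(X) omits r and all its predecessors, which include every ℓᵢ and oᵢ. So θ preserves D too. Since ∅ ∈ D and Σ ∉ D, negation is not expressible.

Expressive completeness therefore separates accepting from rejecting machines, and is undecidable. It is the special case of clone containment in which the contained clone is generated by ∧, ¬ and ◇. ∎
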